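\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caution}[theorem]{Caution}
\numberwithin{equation}{section}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mtd}{\widetilde{m}}
\newcommand{\Lt}{\tilde{L}}
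\newcommand{\Kx}{\widehat{K}^{\times}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title{Mahler Measure of 3D Landau-Ginzburg Potentials via Chains of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Fei's formulas for the Mahler measures of $23$ families of Landau-Ginzburg potentials.
The Eisenstein-Kronecker expansion is obtained by differentiating one summand.
The evaluation at rational singular moduli is obtained by showing that one function on lattices is an eigenfunction of the ideles.
This argument covers every rational singular modulus at once and gives the rational coefficients in closed form.
\end{abstract}
\maketitle

\section*{Introduction}
For a Laurent polynomial $f$ in three variables, let $m(f)$ be its (logarithmic) {\em Mahler measure}, that is, the mean value of $\log|f|$ on the unit torus $\mathbb{T}^3$.
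If $b_n$ is the constant term of $f^n$ and $|c|$ is large, then $m(f-c)$ is the real part of
\begin{equation}\label{eq:mtd}
\mtd(c)=\log c-\sum_{n\geq 1}\frac{b_n}{n}c^{-n}.
\end{equation}
Villegas \cite{Vi} discovered, for pencils of elliptic curves, that a modular parametrization $c=c(\tau)$ turns such a function into a lattice sum, and hence into $L$-values at points of complex multiplication.
Bertin \cite{Be1,Be2} and Samart \cite{Sa} carried this over to several pencils of $K3$ surfaces.

Fei \cite{Fe} considered $25$ families mirror to Fano $3$-folds, whose modular parametrizations are due to Golyshev \cite{Go} and Galkin \cite{Ga}.
His results concern all of them but $V_2$ and $B_1$, and we call these {\em the $23$ families}.
Each has a level $N$ and a vector $(a_d)_{d\mid N}$, recalled in Table \ref{tab:data} and Section \ref{S:index}.
Our purpose is to reprove his two evaluation theorems \cite[Theorems 0.1 and 0.2]{Fe}.
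Both are governed by the lattices
$$\Lambda_d=\Lambda_d(\tau)=\ZZ\, d\tau+\ZZ\qquad (d\mid N).$$

\begin{theorem}\label{T:intro1}
For each of the $23$ families, $\mtd(c(\tau))$ continues holomorphically from a neighborhood of $i\infty$ to the upper half plane $\HH$, and on all of $\HH$
$$\Re\mtd(c(\tau))=\frac{\Img\tau}{(2\pi)^3}\sum_{d\mid N}a_dd^2H_d(\tau),\qquad
H_d(\tau)=\sum_{0\neq w\in\Lambda_d}\Big(2\Re\frac{1}{w^3\bar w}+\frac{1}{w^2\bar w^2}\Big).$$
\end{theorem}

\noindent Restricting to a fundamental domain that contains $i\infty$ gives the statement in \cite{Fe}.

An imaginary quadratic $\tau\in\HH$ is a root of a unique integral polynomial $AX^2+BX+C$ with $A>0$, $N\mid A$ and $\gcd(A/N,B,C)=1$.
We write $\tau=[A,B,C]$ and call $D=B^2-4AC$ the {\em discriminant} of the singular modulus $c(\tau)$.

\begin{theorem}\label{T:intro2}
For each of the $23$ families and every rational singular modulus $c(\tau)$, of discriminant $D$, we have
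$$\Re\mtd(c(\tau))\in\QQ\,L'(g,0)+\QQ\,L'(\chi_{d'},-1).$$
Here $g$ is a weight-$3$ newform with rational coefficients and level $\ell$, the number $-D/\ell$ is a square, and $d'<0$ is a fundamental discriminant dividing $D$.
Either term may be absent. The coefficients are given by Theorem \ref{T:formula}.
\end{theorem}

\noindent In \cite{Fe} this is stated for the known rational singular moduli, with a list of values.
In Section \ref{ss:list} we evaluate our formula at all $163$ rational singular moduli of that list, and correct three of its coefficients.

The earlier proofs of Theorem \ref{T:intro1} in \cite{Be1,Sa,Fe} expand a sum of trilogarithms in a Fourier series.
We only differentiate both sides in $\Img\tau$.
The underlying link between integrals of $E_4$ and real-analytic lattice sums is classical (see \cite{OS}).

The proof of Theorem \ref{T:intro2} in \cite{Fe} goes one point at a time.
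For $[A,B,C]$ of three special shapes, the lattice sums are rewritten through theta series with spherical polynomials.
These are matched with CM forms by means of Sch\"utt's work \cite{Sc} and fourteen oldform identities, and a few points are handled separately.
He and Ye \cite{HY} also use theta series in their work on Samart's conjectures, and so do Samart and Tao \cite{ST} in two variables.

We use the hypothesis $c(\tau)\in\QQ$ directly.
By complex multiplication, it says that an idele can move the chain $(\Lambda_d)$ only by a scalar and an Atkin-Lehner involution, and such an involution changes $(a_d)$ only by a sign.
This produces two Hecke characters, and the lattice sum unfolds into their Euler products.
No theta identity and no case distinction is needed.
The unfolding is modelled on the classical treatment of partial zeta functions.
Euler factors for quadratic orders, as in Lemma \ref{L:euler}, were computed by Kaneko \cite{Ka} and, for genus characters, by Kaneko and Mizuno \cite{KM}.

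Our inputs are the modular parametrization (Theorem \ref{T:param}) and textbook facts on modular forms and complex multiplication.
No lemma of \cite{Fe} is used.
We do not revisit the exotic relations of \cite{Fe}, or the sample values at irrational $c(\tau)$ that accompany its list.

\subsection*{Organization}
Section \ref{S:families} describes the $15$ families of index $1$, to which we restrict until Section \ref{S:index}.
Theorem \ref{T:intro1} is proved in Section \ref{S:EK}.
In Section \ref{S:Hecke} we attach Hecke characters to a rational singular modulus.
In Section \ref{S:L} we deduce Theorem \ref{T:intro2} and give the lists.
Section \ref{S:index} transfers both theorems to the other $8$ families.

\subsection*{Notations and Conventions}
We put $q=e^{2\pi i\tau}$, $D_q=q\frac{d}{dq}$ and $y=\Img\tau$.
The Kronecker character of a discriminant $\Delta$ is $\chi_\Delta$, and $1$ counts as a fundamental discriminant.
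The symbol $\mtd(c(\tau))$ always means the continuation from $i\infty$.

\section{The Families of Index One}\label{S:families}
\subsection{Atkin-Lehner Involutions and Lattices}
Fix a row of Table \ref{tab:data}.
Let $\mathcal{W}$ be the set of $n\mid N$ with $\gcd(n,N/n)=1$, except that $\mathcal{W}=\{1,6\}$ for $V_{12}$.
Let $\Gamma\supset\Gamma_0(N)$ be the group of transformations of $\HH$ given by the matrices
\begin{equation}\label{eq:W}
W=\begin{pmatrix}nz_1&z_2\\ Nz_3&nz_4\end{pmatrix},\qquad z_i\in\ZZ,\quad \det W=n\in\mathcal{W}.
\end{equation}
Put $j=Nz_3\tau+nz_4$ and $d*n=\lcm(d,n)/\gcd(d,n)$.
The map $d\mapsto d*n$ is an involution on the divisors of $N$.
The table shows that
\begin{equation}\label{eq:sign}
\sum_{d\mid N}a_dd^2=240,\qquad a_{d*n}=\ep(n)a_d\quad\text{with }\ep(n)=a_n/a_1=\pm1\quad(n\in\mathcal{W}).
\end{equation}
We say that a form $F$ of weight $2k$ has {\em sign} $\ep$ if $F(W\tau)=\ep(n)(j^2/n)^kF(\tau)$ for all $W$ in \eqref{eq:W}.

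\begin{lemma}\label{L:AL}
For $d\mid N$ we have $j\Lambda_d(W\tau)=\gcd(d,n)\Lambda_{d*n}(\tau)$.
\end{lemma}
\begin{proof}
The left side is spanned by $d(nz_1\tau+z_2)$ and $j$.
These lie in the right side, which is $\ZZ\lcm(d,n)\tau+\ZZ\gcd(d,n)$.
Both sides have index $dn$ in $\Lambda_1(\tau)$.
\end{proof}

\begin{table}[ht]
\caption{\label{tab:data}The families of index $1$. The $a_d$ are ordered by increasing $d$.}
$\begin{array}{|c|c|c|c|c|}\hline
\text{label}&N&(a_d)_{d\mid N}&b_1,\ b_2&c_0,\ c_1\\ \hline
V_4&2&80(-1,1)&24,\ 2520&104,\ 4372\\
V_6&3&30(-1,1)&12,\ 540&42,\ 783\\
V_8&4&16(-1,0,1)&8,\ 216&24,\ 276\\
V_{10}&5&10(-1,1)&6,\ 114&16,\ 134\\
V_{12}&6&(-7,1,-1,7)&5,\ 73&12,\ 78\\
V_{14}&7&5(-1,1)&4,\ 48&9,\ 51\\
V_{16}&8&(-4,1,-1,4)&4,\ 40&8,\ 36\\
V_{18}&9&3(-1,0,1)&3,\ 27&6,\ 27\\
V_{22}&11&2(-1,1)&4,\ 28&6,\ 17\\ \hline
V_{12a}&6&6(-1,-1,1,1)&4,\ 60&10,\ 79\\
V_{12b}&6&8(-1,1,-1,1)&6,\ 90&14,\ 79\\
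V_{20}&10&2(-1,-1,1,1)&2,\ 18&4,\ 22\\
V_{24}&12&(-2,1,2,-2,-1,2)&4,\ 28&6,\ 15\\
V_{28}&14&(-1,-1,1,1)&1,\ 9&2,\ 11\\
V_{30}&15&(-1,-1,1,1)&3,\ 15&4,\ 8\\ \hline
\end{array}$
\end{table}

\subsection{The Modular Parametrization}
The Laurent polynomials are displayed in \cite[Table 1]{Fe}.
They enter only through their constant terms $b_n$, by way of the following known result, which is also the starting point of \cite{Fe}.

\begin{theorem}[Golyshev \cite{Go}, Galkin \cite{Ga}]\label{T:param}
Let $c(\tau)=q^{-1}+c_0+c_1q+\cdots\in\ZZ((q))$ be the Hauptmodul of $\Gamma$ with the constant term in Table \ref{tab:data}.
Then $u(\tau)=\sum_{n\geq0}b_nc(\tau)^{-n}$ extends to a holomorphic modular form of weight $2$ and sign $\ep$.
It is the product of an $\eta$-quotient and a positive rational power of $c$.
\end{theorem}

The sign can be read off from the explicit shape of $u$.
For $N=11,14,15$, the form $u/c$ is the newform of weight $2$ and level $N$.
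In the other rows $u=\sum_d a_d'\,dE_2(d\tau)$ with $a'_{d*n}=\ep(n)a'_d$.
For the upper block see \cite[Section 5]{Go}.
In the lower block $a'_d$ is proportional to the sign of $a_d$; see \cite{Coo} for Eisenstein series of these levels.

\section{Eisenstein-Kronecker Series}\label{S:EK}
Following \cite{Vi}, we differentiate \eqref{eq:mtd}. Near $i\infty$ this gives
\begin{equation}\label{eq:e}
D_q\,\mtd(c(\tau))=-e(\tau),\qquad e:=-u\,\frac{D_qc}{c}.
\end{equation}
The next identity is recorded in \cite{Fe}; for the upper block of Table \ref{tab:data} see also \cite{GZ}.
Three Fourier coefficients suffice to prove it.

\begin{lemma}\label{L:e}
We have $e=E$, where $E(\tau)=\frac{1}{240}\sum_{d\mid N}a_dd^2E_4(d\tau)$ and $E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n$.
\end{lemma}
\begin{proof}
The weight-$2$ form $D_qc/c$ is holomorphic at the cusps.
Its poles are simple and lie at the zeros of $c$, where $u$ vanishes.
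So $e$ is a holomorphic form of weight $4$ and sign $\ep$.
So is $E$, by Lemma \ref{L:AL}, \eqref{eq:sign} and the formula
\begin{equation}\label{eq:E4}
\sum_{0\neq w\in\Lambda_d}w^{-4}=\frac{\pi^4}{45}E_4(d\tau).
\end{equation}
With $a_2=0$ for odd $N$, the expansions are
\begin{align*}
e&=1+(b_1-c_0)q+\big((b_1-c_0)^2+b_2-b_1^2-2c_1\big)q^2+\cdots,\\
E&=1+a_1q+(9a_1+4a_2)q^2+\cdots.
\end{align*}
By Table \ref{tab:data} they agree up to $O(q^3)$.
Hence $e-E$ vanishes to order at least $3$ at each of the $|\mathcal{W}|$ cusps of $\Gamma_0(N)$ in the $\Gamma$-orbit of $i\infty$.
A nonzero form of weight $4$ has only $\frac13[\SL_2(\ZZ):\Gamma_0(N)]$ zeros, and this is at most $2|\mathcal{W}|$ in every row.
Thus $e=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:intro1}]
Since $e$ is holomorphic on $\HH$, equation \eqref{eq:e} gives the continuation and shows that $\partial_y\Re\mtd(c(\tau))=2\pi\Re e$.
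For $w=rd\tau+r'\in\Lambda_d$, the corresponding summand of $yH_d$ is
$$y\,\frac{w^2+w\bar w+\bar w^2}{w^3\bar w^3}=
\begin{cases}(\bar w^{-3}-w^{-3})/(2ird)&\text{if }r\neq0,\\ 3yw^{-4}&\text{if }r=0,\end{cases}$$
because $w-\bar w=2irdy$.
In both cases its $y$-derivative is $3\Re w^{-4}$.
The series $\sum|w|^{-4}$ converges locally uniformly, so \eqref{eq:E4} gives $\partial_y(yH_d)=\frac{\pi^4}{15}\Re E_4(d\tau)$.
By Lemma \ref{L:e}, the two sides of the theorem have the same $y$-derivative.

Now let $y\to\infty$.
The terms of $yH_d$ with $r=0$ add up to $\frac{\pi^4}{15}y$, and the others to $O\big(y\sum_{r\geq1}(ry)^{-3}\big)=O(y^{-2})$.
So the right side is $2\pi y+o(1)$ by \eqref{eq:sign}.
The left side is $2\pi y+o(1)$ by \eqref{eq:mtd}.
\end{proof}

\begin{caution}
As in \cite{Fe}, the theorems concern $\Re\mtd$.
By harmonicity it equals $m(f-c(\tau))$ on the component of $\{\tau: c(\tau)\notin f(\mathbb{T}^3)\}$ at $i\infty$.
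Elsewhere the comparison is a separate problem; see \cite{Zh}.
\end{caution}

\section{From Rational Singular Moduli to Hecke Characters}\label{S:Hecke}
\subsection{Lattices and Ideles}
From now on $\tau=[A,B,C]$ and $c(\tau)\in\QQ$.
Let $K=\QQ(\tau)$ have discriminant $d_K$, and write $D=M^2d_K$.
Let $\OO_m=\ZZ+m\OO_K$, let $\widehat{\OO}_m=\prod_p\OO_{m,p}$ be its completion, and put $U_m=\widehat{\OO}_m^\times$.
A lattice in $K$ has {\em conductor} $m$ if its ring of multipliers is $\OO_m$.

The group $\Kx$ of finite ideles acts on lattices by $(x\Lambda)_p=x_p\Lambda_p$.
The lattices of conductor $m$ form a single orbit, with stabilizer $U_m$ \cite[Section 5.4]{Sh}.
We write $\Nm(x)$ for the norm of the ideal $x\OO_K$.

The number $d\tau$ is a root of $\frac AdX^2+BX+Cd$.
Let $\nu_d$ be the content of this polynomial.
Then $\Lambda_d$ has conductor $M_d=M/\nu_d$ \cite[Lemma 7.5]{Co}.
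Comparing covolumes, we get for $0\neq w=rd\tau+r'\in\Lambda_d$
\begin{equation}\label{eq:Q}
Q_d(w):=[\Lambda_d:w\OO_{M_d}]=\frac{A|w|^2}{d\nu_d}=\frac{1}{\nu_d}\Big(Cdr^2-Brr'+\frac Adr'^2\Big).
\end{equation}

\subsection{An Eigenfunction}
\begin{definition}
For $k\in\{0,1\}$ and a lattice $\Lambda\subset K$, define the finite sum
$$\phi_k(\Lambda)=\sum_{d\mid N}a_d\sum_{w\in K^\times,\ w\Lambda=\Lambda_d}(w/\bar w)^k.$$
\end{definition}
\noindent Clearly $\phi_k(\lambda^{-1}\Lambda)=(\lambda/\bar\lambda)^k\phi_k(\Lambda)$ for $\lambda\in K^\times$.
The rationality of $c(\tau)$ extends this to all ideles.

\begin{proposition}\label{P:eigen}
For each $x\in\Kx$ there are $n\in\mathcal{W}$ and $\lambda\in K^\times$ such that
$$\phi_k(x^{-1}\Lambda)=\ep(n)(\lambda/\bar\lambda)^k\phi_k(\Lambda)\quad\text{for all lattices }\Lambda\subset K.$$
\end{proposition}
\begin{proof}
The group $x\Lambda_1/x\Lambda_N$ is cyclic of order $N$.
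So there are $\mu\in K^\times$ and $\tau'\in\HH$ such that $(\mu\tau',\mu)$ is a basis of $x\Lambda_1$ and $(N\mu\tau',\mu)$ is a basis of $x\Lambda_N$.
A cyclic group has only one subgroup of each index, so $x\Lambda_d=\mu\Lambda_d(\tau')$ for all $d\mid N$.

The point $\tau$ of the modular curve $Y_0(N)$ represents the pair $(\CC/\Lambda_1,\ N^{-1}\Lambda_N/\Lambda_1)$.
Let $\sigma$ be an automorphism of $\CC$ that extends the Artin symbol of $x^{-1}$.
The main theorem of complex multiplication \cite[Theorem 5.4]{Sh} says that $\sigma$ takes this pair to one isomorphic to $(\CC/x\Lambda_1,\ N^{-1}x\Lambda_N/x\Lambda_1)$, which is the point $\tau'$.
Having a rational $q$-expansion, $c$ is defined over $\QQ$ on $Y_0(N)$.
Therefore $c(\tau')=c(\tau)^\sigma=c(\tau)$.

Since $c$ is a Hauptmodul, $\tau'=W\tau$ for some $W$ as in \eqref{eq:W}.
With $\lambda=\mu/j$, Lemma \ref{L:AL} gives
\begin{equation}\label{eq:move}
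x\Lambda_d=\lambda\gcd(d,n)\Lambda_{d*n}\qquad(d\mid N).
\end{equation}
Thus $wx^{-1}\Lambda=\Lambda_d$ if and only if $w=\lambda\gcd(d,n)w'$ with $w'\Lambda=\Lambda_{d*n}$.
It remains to use $a_d=\ep(n)a_{d*n}$.
\end{proof}

Suppose that $\phi_k$ is not identically zero. Then
\begin{equation}\label{eq:psi}
\phi_k(x^{-1}\Lambda)=\psi_k(x)\phi_k(\Lambda)
\end{equation}
defines a unitary character $\psi_k$ of $\Kx$, with $\psi_k(\lambda)=(\lambda/\bar\lambda)^k$ on $K^\times$.
The values of $\psi_0$ are $\pm1$, and those of $\psi_1$ lie in $K$.
If $\phi_k(\Lambda)\neq0$ and $\Lambda$ has conductor $m$, then $m\mid M$, and $\psi_k$ is trivial on $U_m$ because $U_m$ fixes $\Lambda$.
So $\psi_k$ is a Hecke character.
We write $L(\psi_k,s)=\sum_{\mf a}\psi_k(\mf a)\Nm(\mf a)^{-s}$ for its primitive $L$-series.

\begin{lemma}\label{L:char}
Whenever $\psi_k$ is defined, the following hold.
\begin{enumerate}
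\item Its conductor is $m_k\OO_K$ for a divisor $m_k$ of $M$, and $\psi_k$ is trivial on $U_m$ if and only if $m_k\mid m$.
\item $L(\psi_1,s)=L(g,s+1)$ for a weight-$3$ newform $g$ with rational coefficients and level $\ell=m_1^2|d_K|$.
\item $L(\psi_0,s)=L(\chi_{d_1},s)L(\chi_{d_2},s)$ for fundamental discriminants $d_1>0>d_2$ with $d_1d_2=m_0^2d_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\psi_k$ is trivial on $U_M\supset\widehat{\ZZ}^\times$, hence on $\widehat{\QQ}^\times=\QQ^\times\widehat{\ZZ}^\times$.

(1) Write the conductor as $\mf f=m_k\mf f'$, with $\mf f'$ divisible by no integer greater than $1$.
Then $\OO_K=\ZZ+\mf f'$, so $\OO_{m_k}=\ZZ+\mf f$.
Hence $U_{m_k}$ is generated by $\widehat{\ZZ}^\times$ and the units congruent to $1$ modulo $\mf f$, and $\psi_k$ is trivial on it.
Conversely, triviality on $U_m$ implies $\mf f\mid m\OO_K$.
Taking $m=m_k$ and $m=M$ finishes the proof.

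(2) By the theorem of Hecke and Shimura \cite[Theorem 4.8.2]{Mi}, the series $g=\sum_{\mf a}\psi_1(\mf a)\Nm(\mf a)q^{\Nm(\mf a)}$ is a newform of weight $3$ and level $|d_K|\Nm(\mf f)$.
Its coefficients lie in $K$.
They are real, because $x\bar x\in\widehat{\QQ}^\times$ gives $\psi_1(\bar x)=\overline{\psi_1(x)}$.

(3) This is genus theory.
If $\psi_0=1$, take $(d_1,d_2)=(1,d_K)$.
Otherwise $\psi_0$ cuts out a quadratic extension of $K$ inside a ring class field.
Ring class fields are generalized dihedral over $\QQ$ \cite[Lemma 9.3]{Co}, so this extension is a biquadratic field $\QQ(\sqrt{d_1},\sqrt{d_2})$.
The representation induced from $\psi_0$ is then $\chi_{d_1}\oplus\chi_{d_2}$, and we compare $L$-series and conductors.
\end{proof}

\section{Special Values of $L$-functions}\label{S:L}
\subsection{Unfolding}
For $m_k\mid m$ and $\Re s>1$, put
$$L_{k,m}(s)=\sum_{x\in(\widehat{\OO}_m\cap\Kx)/U_m}\psi_k(x)\Nm(x)^{-s}.$$
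It is the product over all primes $p$ of the analogous local sums $L_{k,m,p}(s)$.

\begin{lemma}\label{L:euler}
We have $L_{k,m_k}(s)=L(\psi_k,s)$.
For $m_k\mid m$, the products $L_{k,mp}$ and $L_{k,m}$ differ only at $p$, where
\begin{equation}\label{eq:rec}
L_{k,mp,p}(s)=1+\big(p-\chi_{m^2d_K}(p)\big)p^{-2s}L_{k,m,p}(s).
\end{equation}
In particular, $P_k(m):=L_{k,m}(2)/L(\psi_k,2)$ is rational.
\end{lemma}
\begin{proof}
For any $m$, the ring $\OO_{mp,p}=\ZZ_p+p\OO_{m,p}$ is local with maximal ideal $p\OO_{m,p}$.
The group $U_m/U_{mp}\cong(\OO_m/p\OO_m)^\times/\mathbb{F}_p^\times$ has order $p-\chi_{m^2d_K}(p)$.

Let $m_k\mid mp$.
The units contribute $1$ to $L_{k,mp,p}$.
The other terms are the $px$ with $x\in\OO_{m,p}$, and $U_m/U_{mp}$ permutes them freely.
If $m_k\mid m$, then $\psi_k(px)=\psi_k(x)$ is constant on each orbit, and we get \eqref{eq:rec}.
If $m_k\nmid m$, each orbit contributes $0$.
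So $L_{k,m_k,p}=1$ for $p\mid m_k$, while for $p\nmid m_k$ it is the usual Euler factor.
Finally, the Euler factors of $L(\psi_k,s)$ are rational at $s=2$ by Lemma \ref{L:char}.
\end{proof}

We now sort the lattices $\Lambda_d$ by conductor, and set
$$Z_{k,m}(s)=\sum_{d:\,M_d=m}a_d\sum_{0\neq w\in\Lambda_d}(w/\bar w)^kQ_d(w)^{-s}.$$

\begin{proposition}\label{P:unfold}
If $\phi_k\neq0$ and $m_k\mid m$, then $Z_{k,m}(s)=\phi_k(\OO_m)L_{k,m}(s)$. Otherwise $Z_{k,m}(s)=0$.
\end{proposition}
\begin{proof}
Group the pairs $(d,w)$ by the lattice $w^{-1}\Lambda_d$.
The condition $w\in\Lambda_d$ says that this lattice contains $1$.
The lattices of conductor $m$ containing $1$ are the $x^{-1}\OO_m$ with $x\in(\widehat{\OO}_m\cap\Kx)/U_m$.
If $w^{-1}\Lambda_d=x^{-1}\OO_m$, then $Q_d(w)=[x^{-1}\OO_m:\OO_m]=\Nm(x)$.
Hence
$$Z_{k,m}(s)=\sum_x\phi_k(x^{-1}\OO_m)\Nm(x)^{-s}.$$
The first claim follows from \eqref{eq:psi}.
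A nonzero term forces $\psi_k$ to be trivial on $U_m$, which gives the second.
\end{proof}

\subsection{The Closed Formula}
We keep the normalization of \cite{Fe}:
\begin{equation}\label{eq:norm}
\begin{aligned}
\Lt(g,3)&:=\frac{2\sqrt{\ell}}{(2\pi)^3}L(g,3)=\pm\frac{L'(g,0)}{\ell},\\
l_{d_1,d_2}&:=\frac{\sqrt{-d_1d_2}}{(2\pi)^3}L(\chi_{d_1},2)L(\chi_{d_2},2)=\frac{L(\chi_{d_1},-1)}{d_1d_2}L'(\chi_{d_2},-1).
\end{aligned}
\end{equation}
The equalities on the right are the functional equations, for $g,d_1,d_2$ as in Lemma \ref{L:char}.
Since $L(\chi_{d_1},-1)$ is rational and $m_k\mid M$, the next result implies Theorem \ref{T:intro2} with $d'=d_2$.

\begin{theorem}\label{T:formula}
Let $\tau=[A,B,C]$ with $c(\tau)\in\QQ$. Then
$$\Re\mtd(c(\tau))=\alpha\Lt(g,3)+\beta\,l_{d_1,d_2},$$
where $\alpha=\gamma_1$ and $\beta=\gamma_0$ are the rational numbers
\begin{equation}\label{eq:gamma}
\gamma_k=\frac{A}{2Mm_k}\sum_{m_k\mid m\mid M}m^2P_k(m)\Re\phi_k(\OO_m).
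\end{equation}
If $\phi_k=0$, the corresponding term is absent and we put $\gamma_k=0$.
\end{theorem}
\begin{proof}
The summand of $H_d$ is $(1+2\Re(w/\bar w))|w|^{-4}$.
By \eqref{eq:Q} we have $d^2|w|^{-4}=(AM_d/M)^2Q_d(w)^{-2}$, and $y=M\sqrt{|d_K|}/(2A)$.
So Theorem \ref{T:intro1} reads
$$\Re\mtd(c(\tau))=\frac{A\sqrt{|d_K|}}{2M(2\pi)^3}\sum_{m\mid M}m^2\big(Z_{0,m}(2)+2\Re Z_{1,m}(2)\big).$$
By Proposition \ref{P:unfold}, only the terms with $m_k\mid m$ remain, and there $Z_{k,m}(2)=\phi_k(\OO_m)P_k(m)L(\psi_k,2)$.
Lemma \ref{L:char} and \eqref{eq:norm} now give \eqref{eq:gamma}.
This number is rational because $P_k(m)\in\QQ$ and $\phi_k(\OO_m)\in K$.
\end{proof}

\subsection{Lists}\label{ss:list}
The general proof is finished, and it remains to substitute into \eqref{eq:gamma}.
At most points the formula collapses.

\begin{corollary}\label{C:prim}
Suppose that $m_k=M$ whenever $\phi_k\neq0$, as is automatic for fundamental $D$. Then
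$$\beta=A\sum a_d,\qquad \alpha=\beta+\frac D2\sum a_d\,d\,r^2,$$
where both sums run over the $d$ with $\nu_d=1$ and the pairs $\pm(rd\tau+r')$ of solutions of $Q_d=1$.
\end{corollary}
\begin{proof}
Here $\gamma_k=\frac A2\Re\phi_k(\OO_M)$.
A solution $w$ has $|w|^2=d/A$ and $\Img w=rdy$, so $\Re(w/\bar w)=1+Ddr^2/(2A)$.
\end{proof}

\begin{remark}\label{r:read}
In general all the data can be read off from the binary forms \eqref{eq:Q}.
\begin{enumerate}
\item The number $\phi_k(\OO_m)$ is the first coefficient of the Dirichlet series $Z_{k,m}$.
If it is nonzero, Proposition \ref{P:unfold} and Lemma \ref{L:euler} recover every Euler factor of $L(\psi_k,s)$ from the later coefficients.
In particular, for $p^i\mid m$ we have $m_k\mid m/p^i$ exactly when the coefficient of $(p^{2i})^{-s}$ is nonzero.
\item Write the Euler factor of $L(\psi_k,s)$ as $(1-t_pp^{-s}+\chi p^{-2s})^{-1}$, where $\chi=\chi_{m_k^2d_K}(p)$.
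For $k=0$ we have $t_p=\chi_{d_1}(p)+\chi_{d_2}(p)$, and for $k=1$ the $p$-th coefficient of $g$ is $pt_p$.
Besides $P_k(m_k)=1$, the lists need only two cases of \eqref{eq:rec}:
$$P_k(m_kp)=1-\frac{t_p}{p^2}+\frac1{p^3},\qquad P_k(m_kp^2)=1-\frac{t_p}{p^2}+\frac{p+\chi}{p^4}-\frac{t_p}{p^5}+\frac1{p^6}.$$
\item If a prime $p\in\mathcal{W}$ divides $d_K$ but not $M$, then $t_p=\ep(p)$.
Indeed, a uniformizer $x$ at $p$ satisfies \eqref{eq:move} with $\lambda=1$ and $n=p$.
\end{enumerate}
\end{remark}

\begin{example}
Take $V_{12a}$ and $\tau=[6,0,2]$, so that $D=-48$ and $M=4$.
For $d=1,2,3,6$ the conductors $M_d$ are $2,4,2,4$, and the forms $Q_d$ are
$$r^2+3r'^2,\qquad 4r^2+3r'^2,\qquad 3r^2+r'^2,\qquad 12r^2+r'^2.$$
The solutions of $Q_d=1$ are $\pm\tau$ for $d=1$ and $\pm1$ for $d=3,6$.
Thus $\phi_0(\OO_4)=\phi_1(\OO_4)=12$, $\phi_0(\OO_2)=0$ and $\phi_1(\OO_2)=24$.
It follows that $m_1\mid2$, and $m_1\neq1$ because $\psi_1$ is nontrivial on $\OO_K^\times$.
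So $g$ has level $12$ and $P_1(4)=\frac98$.
The coefficient of $4^{-s}$ in $Z_{0,4}$ is $2a_2+2a_6=0$, so $m_0=4$ and $(d_1,d_2)=(12,-4)$.
We get
$$\alpha=\tfrac{6}{16}\big(4\cdot24+16\cdot\tfrac98\cdot12\big)=117,\qquad\beta=\tfrac{6}{32}\cdot16\cdot12=36.$$
\end{example}

The $163$ rational singular moduli in \cite[Section 5.2]{Fe} all have $A=N$ in our normalization.
Five of them have $D=-3$ or $-4$:
$$[2,2,1]\text{ for }V_4,\quad[3,3,1]\text{ for }V_6,\quad[5,4,1]\text{ for }V_{10},\quad[7,5,1]\text{ for }V_{14},\quad[10,6,1]\text{ for }V_{20}.$$
There the value is $0$: the extra units force $\phi_1=0$, and $\phi_0=0$ because the class number is $1$ and $\sum a_d=0$.

Corollary \ref{C:prim} gives the $119$ values in Tables \ref{tab:gen} and \ref{tab:prim}.
At these points $g$ has level $|D|$ and $d_1d_2=D$.
Where several characters have the required conductor, Remark \ref{r:read}(3) selects the right one.

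The remaining $39$ points have some $m_k<M$, and \eqref{eq:gamma} gives Table \ref{tab:imprim}.
Newforms are labelled as in \cite{Fe}, by the level and, if necessary, a letter for the lexicographic order of the coefficients.
The factors $P_1$ use only the following coefficients:
\begin{gather*}
g_7=q-3q^2+\cdots,\quad g_8=q-2q^2-2q^3+\cdots,\quad g_{11}=q-5q^3+\cdots,\quad g_{12}=q-3q^3+\cdots,\\
g_{15a}=q-q^2+\cdots,\quad g_{15b}=q+q^2+\cdots,\quad g_{20b}=q+2q^2-4q^3+\cdots,\quad g_{24b}=q+2q^2+\cdots.
\end{gather*}

\begin{table}[htp]
\caption{\label{tab:gen}Points where only $d=N$ contributes (entries are $C$, with $d_1$ as subscript), or only $d=1$ and $d=N$ (entries are $B$).}
$\begin{array}{|c|l|l|l|}\hline
&\multicolumn{2}{c|}{\alpha=\beta=Na_N}&\alpha=a_N|D|/2,\ \beta=0\\ \hline
&\tau=[N,N,C]&\tau=[N,0,C]&\tau=[N,B,1]\\ \hline
V_4&3_{5},\ 5_{12},\ 7_{13},\ 13_{5},\ 19_{37}&3_{8},\ 5_{5},\ 11_{8},\ 29_{29}&0,1\\
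V_6&2_{5},\ 5_{17},\ 7_{5},\ 11_{41},\ 13_{21},\ 23_{89}&2_{8}&0,1,2\\
V_8&3_{8},\ 5_{8}&3_{12},\ 7_{28}&0,2,3\\
V_{10}&2_{5},\ 3_{5},\ 7_{5},\ 13_{5}&2_{5}&1,2,3\\
V_{14}&3_{5},\ 5_{13},\ 17_{61}&&1,3,4\\
V_{16}&&&4\\
V_{18}&5_{33}&2_{24}&3,5\\
V_{22}&7_{17}&2_{8}&1,5,6\\
V_{12a}&5_{12},\ 7_{33},\ 11_{57},\ 17_{12},\ 31_{177}&5_{8},\ 7_{24},\ 13_{8},\ 17_{17}&0,2,3\\
V_{12b}&3_{12},\ 5_{28},\ 7_{12},\ 11_{76},\ 17_{124},\ 31_{12}&5_{40},\ 7_{21},\ 13_{13},\ 17_{136}&0,2,3\\
V_{20}&11_{17}&3_{8},\ 7_{40},\ 13_{65},\ 19_{8}&0,2,4,5\\
V_{28}&5_{12},\ 13_{76}&3_{24},\ 5_{40}&2,4,6\\
V_{30}&7_{13},\ 11_{145},\ 13_{37},\ 17_{265}&2_{40}&3,5,6\\ \hline
\end{array}$
\end{table}

\begin{table}[htp]
\caption{\label{tab:prim}The other points covered by Corollary \ref{C:prim}. We list $|r|$ for each $d\mid N$, with a dot if $d$ does not contribute. Here $\beta=0$, except at $[12,9,2]$, where the value is $60\,l_{5,-3}$.}
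$\begin{array}{|c|c|c|c||c|c|c|c|}\hline
&\tau&|r|&\alpha&&\tau&|r|&\alpha\\ \hline
V_{12}&[6,4,1]&1,1,1,0&32&V_{20}&[10,10,3]&\cdot,1,\cdot,0&40\\
V_{14}&[7,7,2]&2,0&70&V_{20}&[10,8,2]&\cdot,1,\cdot,0&32\\
V_{16}&[8,5,1]&1,1,1,0&21&V_{24}&[12,9,2]&\cdot,1,1,\cdot,\cdot,0&0\\
V_{18}&[9,8,2]&2,1,0&48&V_{24}&[12,6,1]&1,\cdot,1,1,\cdot,0&24\\
V_{22}&[11,11,3]&2,0&44&V_{28}&[14,12,3]&\cdot,1,\cdot,0&24\\
V_{22}&[11,9,2]&2,0&28&V_{28}&[14,10,2]&\cdot,1,\cdot,0&12\\
V_{12a}&[6,6,2]&\cdot,1,\cdot,0&72&V_{28}&[14,7,1]&1,2,1,0&7\\
V_{12a}&[6,4,1]&1,1,1,0&0&V_{30}&[15,15,4]&2,\cdot,\cdot,0&30\\
V_{12b}&[6,4,1]&1,1,1,0&64&V_{30}&[15,7,1]&1,1,1,0&-11/2\\ \hline
\end{array}$
\end{table}

\begin{table}[htp]
\caption{\label{tab:imprim}Points $\tau=[N,B,C]$ with some $m_k<M$.}
\small
$\begin{array}{|c|c|c|c|c|c||c|c|c|c|c|c|}\hline
&B,C&g&\alpha&d_1,d_2&\beta&&B,C&g&\alpha&d_1,d_2&\beta\\ \hline
V_4&2,4&g_7&400&1,-7&120&V_{12a}&0,3&g_{72}&36&1,-8&64\\
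V_4&2,2&g_{12}&160&1,-3&120&V_{12b}&6,4&g_{15a}&96&1,-15&36\\
V_4&0,2&g_{16}&160&1,-4&120&V_{12b}&6,2&&0&1,-3&72\\
V_4&0,9&g_8&1600/3&24,-3&160&V_{12b}&0,2&g_{48}&48&1,-3&99\\
V_6&3,3&g_{27}&90&1,-3&160&V_{12b}&0,3&g_8&192&24,-3&48\\
V_6&0,4&g_{12}&405/2&12,-4&90&V_{20}&10,7&g_{20b}&640/9&12,-15&20\\
V_6&0,5&g_{15b}&180&5,-3&585/2&V_{20}&10,5&g_{100b}&20&1,-4&384/5\\
V_8&4,2&g_{16}&64&1,-4&48&V_{20}&10,4&g_{15a}&60&5,-3&75\\
V_{10}&0,3&g_{15a}&125&5,-3&325/2&V_{24}&12,7&g_{12}&96&12,-4&48\\
V_{12}&6,2&g_{12}&36&1,-3&36&V_{24}&12,5&g_{24b}&36&8,-3&60\\
V_{14}&0,1&g_7&210&&0&V_{24}&12,4&g_{12}&42&12,-4&24\\
V_{14}&0,4&g_7&455/2&28,-4&35&V_{24}&4,1&g_8&80&&0\\
V_{16}&8,3&g_8&80&8,-4&32&V_{24}&0,1&g_{12}&96&&0\\
V_{16}&2,1&g_7&161&&0&V_{24}&0,5&g_{15b}&90&5,-3&150\\
V_{18}&9,3&g_{27}&27&1,-3&48&V_{28}&14,4&g_7&98&&0\\
V_{22}&11,5&g_{11}&242/3&33,-3&22&V_{28}&0,2&g_7&133&28,-4&14\\
V_{22}&4,1&g_7&84&&0&V_{30}&15,5&g_{75b}&15&1,-3&288/5\\
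V_{12a}&6,4&g_{15b}&90&5,-3&135&V_{30}&0,1&g_{15a}&75&&0\\
V_{12a}&6,3&g_{36b}&36&1,-4&64&V_{30}&0,4&g_{15a}&645/8&12,-20&15\\
V_{12a}&0,2&g_{12}&117&12,-4&36&&&&&&\\ \hline
\end{array}$
\end{table}

\begin{remark}
The lists in \cite{Fe} achieve $d_1d_2=D$ by allowing non-fundamental discriminants.
To compare, use
$$l_{n^2d_1,d_2}=n\prod_{p\mid n}\big(1-\chi_{d_1}(p)p^{-2}\big)\,l_{d_1,d_2}$$
and its analogue for $d_2$.
Our values then agree with those in the arXiv version of \cite{Fe}, apart from three misprinted Dirichlet terms.
For $V_6$ at $c=1458$ the term is $90\,l_{12,-4}$, not $180\,l_{12,-4}$.
For $V_{12b}$ at $c=0$ it is $48\,l_{4,-3}$, not $96\,l_{4,-3}$.
For $V_{24}$ at $c=1$ it is $60\,l_{5,-3}$, not $150\,l_{5,-3}$.
Note that $60\,l_{5,-3}=\frac85L'(\chi_{-3},-1)$ is Bertin's value \cite{Be2}.
\end{remark}

\section{Appendix: The Families of Higher Index}\label{S:index}
Each of the other $8$ families is a cyclic cover, of some degree $\iota$, of a family $V$ in Table \ref{tab:data} \cite{Go,Ga}:
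$$\begin{array}{|c|cccccccc|}\hline
\text{label}&B_2&B_3&B_4&B_5&B_{6a}&B_{6b}&Q&\mathbb{P}^3\\ \hline
V&V_4&V_6&V_8&V_{10}&V_{12a}&V_{12b}&V_6&V_4\\
\iota&2&2&2&2&2&2&3&4\\ \hline
\end{array}$$
This means that $\sum b_nt^n=\sum b_n(V)t^{\iota n}$, that $c(\tau)^\iota=c_V(\iota\tau)$, and that $N=\iota N_V$.
By \eqref{eq:mtd},
$$\Re\mtd(c(\tau))=\frac1\iota\Re\mtd_V(c_V(\iota\tau)).$$
Since $H_d(\iota\tau)=H_{\iota d}(\tau)$, Theorem \ref{T:intro1} follows, with $a_{\iota d}=a_d(V)/\iota^2$ and all other coefficients zero.
(The vectors printed for $B_3$ and $B_{6a}$ in \cite[Table 3]{Fe} should be rescaled accordingly.)

If $\tau=[A,B,C]$ and $c(\tau)$ is rational, then so is $c_V(\iota\tau)$.
The point $\iota\tau$ is a root of $\frac A\iota X^2+BX+C\iota$, whose leading coefficient is divisible by $N_V$.
So $D$ is a square times the discriminant of $c_V(\iota\tau)$.
Theorem \ref{T:intro2} follows, with the $\alpha$ and $\beta$ of $V$ at $\iota\tau$ divided by $\iota$.

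\end{document}
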